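\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb{Z}}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{question}[definition]{Question}
\newtheorem{example}[definition]{Example}

\title{Quotients of alternating knot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be an alternating knot in $S^3$. We prove a maximum principle for actions of the group of $K$ on trees. Using it, we show that the only non-trivial free products which are quotients of alternating knot groups are the groups $\Z/2*\Z/q$ with $q$ odd. It follows that the cabling conjecture holds for every knot whose group is a quotient of the group of $K$. We also show that the theorems of Menasco and Kindred on closed surfaces pass from $K$ to every knot which $K$ covers. This gives a partial answer to a question of Silver and Whitten.
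\end{abstract}
\maketitle

\section{Introduction}
A knot $K\subset S^3$ is \emph{alternating} if it has a diagram in which overcrossings and undercrossings occur in turn. Although this condition refers to a picture, it behaves well under symmetries. Boyle \cite{B1} conjectured that it passes from a periodic knot to its quotient, and for prime knots this follows from \cite{B1,CH} when the period is odd and from \cite{B2} when the period is $2$.

Write $E(K)$ for the exterior of $K$ and $\pi K$ for its fundamental group. We say that $K$ \emph{covers} $J$ if some epimorphism $\pi K\to\pi J$ takes a meridian to a meridian. A periodic knot covers its quotient, so Boyle's conjecture is a special case of an older question.

\begin{question}[Silver and Whitten {\cite[Q3]{SW}}]
\label{q:main}
Is every knot which is covered by an alternating knot alternating?
\end{question}

Silver and Whitten ask this for epimorphisms preserving peripheral subgroups, which preserve meridians by Property P \cite{KM}. They show that the answer is yes when the covering knot is $2$-bridge. The results on periodic knots rest on the flyping theorem, which describes homeomorphisms and gives no information about a general epimorphism. We work instead with actions on trees, since these pull back under any homomorphism. We do not settle Question \ref{q:main} in full. We show that several of the main structural theorems about alternating knots are properties of the group which survive in its quotients.

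A finitely generated group is a quotient of some knot group exactly when it is the normal closure of one element \cite{GA}. In particular, every $\Z/p*\Z/q$ with $p$ and $q$ coprime is such a quotient. Our main result determines all of the free products which arise from alternating knots. It makes no assumption on the factors or on the image of the meridian.

\begin{theorem}
\label{thm:free}
Let $A$ and $B$ be non-trivial groups. Then $A*B$ is a quotient of an alternating knot group if and only if one factor has order $2$ and the other is cyclic of odd order.
\end{theorem}

There is a companion statement for amalgams. Recall that $C\le A$ is \emph{malnormal} if $aCa^{-1}\cap C$ is trivial for each $a\in A\setminus C$.

\begin{theorem}
\label{thm:amalgam}
Let $G=A*_CB$ be torsion-free, with $C$ a proper malnormal subgroup of both $A$ and $B$. Then any epimorphism from an alternating knot group to $G$ sends the meridian into a conjugate of $C$.
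\end{theorem}

Menasco and Thistlethwaite \cite{MT} proved the cabling conjecture for alternating knots. Theorem \ref{thm:free} extends this to all of their quotients.

\begin{corollary}
\label{cor:cable}
Let $J$ be a non-trivial knot whose group is a quotient of an alternating knot group.
\begin{enumerate}
\item If $J$ is a torus knot, then $J=T(2,q)$ for some $q$.
\item If $J$ has a reducible surgery, then $J$ is a torus knot $T(2,q)$ or the two-strand cable $C_{2,2rs\pm1}(T(r,s))$ of a torus knot, and the surgery is along the cabling slope.
\end{enumerate}
\end{corollary}

When the epimorphism preserves meridians, we also obtain control of embedded surfaces.

\begin{theorem}
\label{thm:surface}
Let $J$ be a non-trivial knot which is covered by an alternating knot.
\begin{enumerate}
\item A meridian of $J$ is freely homotopic into every closed incompressible surface in $E(J)$.
\item If $J$ lies on a closed surface $F\subset S^3$ of positive genus, then $F$ has a compressing disk whose boundary meets $J$ at most twice.
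\item If $J$ is hyperbolic, then an embedded totally geodesic surface of finite area in its complement is either a spanning surface, or has non-empty boundary consisting of meridians.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:hyp}
If $J$ is covered by an alternating knot, then each prime summand of $J$ is hyperbolic or is a torus knot $T(2,q)$. In particular, Question \ref{q:main} has a positive answer for knots with no hyperbolic summand.
\end{corollary}

When $J$ is itself alternating, Theorem \ref{thm:surface}(1) is Menasco's meridian lemma \cite{M}, part (2) is Kindred's theorem on representativity \cite{K}, and the closed case of part (3) is due to Menasco and Reid \cite{MR}. Our proofs do not use these results. Epimorphisms onto free products and torus knot groups were studied by Gonz\'alez-Acu\~na and Ram\'irez \cite{GR}.

The closest earlier work on Question \ref{q:main} is by Boileau, Boyer, Rolfsen and Wang \cite{BBRW}. By pulling back tori, they show that a toroidally alternating knot admits degree one maps only to connected sums of hyperbolic and torus knots. They also observe that left-orderability of the branched double cover of $J$ is an obstruction, by the theorem of Boyer, Gordon and Watson \cite{BGW}. Together with \cite{BGH}, this obstruction gives another way to exclude satellites in Corollary \ref{cor:hyp}. However, it is only available when meridians are preserved, so it does not apply to Theorems \ref{thm:free} and \ref{thm:amalgam} or Corollary \ref{cor:cable}.

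In what follows, $K$ is an alternating knot, and the surfaces in our statements are connected.

\subsection{Organization}
The maximum principle is proved in Section \ref{sec:max}. We apply it to free products and amalgams in Section \ref{sec:free} and to surfaces in Section \ref{sec:surface}. Section \ref{sec:example} contains examples.

\section{A Maximum Principle \label{sec:max}}
In this section we isolate the one property of alternating diagrams that we need, and interpret it for actions on trees. The idea of examining an extremal Wirtinger generator appears for left orders in \cite{BGW}, and is close to Bowditch's use of extreme points \cite{Bow}.

Orient $K$, and fix an alternating diagram with at least one crossing. We identify each arc of the diagram with its Wirtinger generator, and we call the conjugates of these generators \emph{meridians}. Each arc $w$ passes over exactly one crossing. Label the arcs which end at that crossing $w^-$ and $w^+$, so that
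\[
w^+=w\,w^-\,w^{-1}.
\]

\begin{lemma}
\label{lemma:closed}
Let $X$ be a non-empty set of arcs which contains $w^-$ and $w^+$ whenever it contains $w$. Then $X$ contains every arc.
\end{lemma}
\begin{proof}
The arcs in $X$ pass over $|X|$ distinct crossings. There are $2|X|$ ends of arcs at these crossings, and each belongs to an arc in $X$. They are therefore all of the ends of the arcs in $X$. So wherever an arc in $X$ stops, the next arc along $K$ is also in $X$.
\end{proof}

Our trees are simplicial, with edges of length $1$. See \cite{S} for background. An automorphism $w$ of a tree is \emph{elliptic} if it fixes a vertex. It is \emph{hyperbolic} if it translates a line $\ell_w$, its \emph{axis}, by a positive distance. The nearest point projection of a subtree $Y$ to a line $\ell$ is $Y\cap\ell$ if this is non-empty, and is a single point otherwise.

\begin{definition}
Suppose that $\pi K$ acts on a tree $T$. A \emph{system of subtrees} is a choice of non-empty subtree $T_w$ for each meridian $w$, such that $T_{gwg^{-1}}=gT_w$ for all $g\in\pi K$. The system is \emph{constant} if all of the $T_w$ are equal.
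\end{definition}

\begin{lemma}
\label{lemma:max}
Let $\{T_w\}$ be a non-constant system of subtrees.
\begin{enumerate}
\item If each $T_w$ is a single vertex, then each meridian fixes an edge.
\item If each meridian $w$ is hyperbolic with translation length $k$, and $\ell_w\subset T_w$, then for each meridian $w$ there is a meridian $a$ such that $T_a\neq T_w$ and $T_a\cap\ell_w$ contains a segment of length $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
All meridians are conjugate, so it suffices to treat one of them. Note that $wT_w=T_w$. If all arcs had the same subtree, it would be invariant under $\pi K$ and the system would be constant. Hence there is a vertex $o$ which lies outside the subtree of some arc. Let $R>0$ be the greatest distance from $o$ to the subtree of an arc, let $Y$ be one of these subtrees at distance $R$, and let $U$ be the closed ball of radius $R$ about $o$. Then $U$ meets the subtree of every arc, and $U\cap Y$ is a single vertex $p$.

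Apply Lemma \ref{lemma:closed} to the set of arcs with subtree $Y$. We find an arc $w$ with $T_w=Y$ for which $T_{w^-}$ and $T_{w^+}=wT_{w^-}$ are not both equal to $Y$. Since $wY=Y$, neither is equal to $Y$. Put $a=w^-$, so that $T_a\neq T_w$ and both $T_a$ and $wT_a$ meet $U$.

In case (1) we have $T_w=\{p\}$. The paths from $p$ to $T_a$ and to $wT_a$ both start with the unique edge of $U$ at $p$, so $w$ fixes this edge.

In case (2), $U$ meets $\ell_w$ in at most one point, so it projects to a single point $z\in\ell_w$. The projections of $T_a$ and $wT_a$ both contain $z$. Thus the projection of $T_a$ contains $z$ and $w^{-1}z$, and so $T_a$ contains the segment between them.
\end{proof}

\begin{remark}
We have not used the planarity of the diagram. All of our results therefore hold when $K$ is an alternating virtual knot.
\end{remark}

Two distinct axes can rarely share a segment as long as the one in Lemma \ref{lemma:max}(2). The next lemma makes this precise for amalgams.

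\begin{lemma}
\label{lemma:overlap}
Let $G=A*_CB$ with $C$ malnormal in both $A$ and $B$, and let $g\in G$ be hyperbolic on the Bass--Serre tree, with axis $\ell$ and translation length $k$. Suppose that for some $\gamma\in G$ we have $\gamma\ell\neq\ell$ and $\gamma\ell\cap\ell$ contains a segment of length $k$. Then $g=xy$, where $x$ is elliptic and $y$ has order $2$.
\end{lemma}
\begin{proof}
By malnormality, only the identity fixes a segment of length $2$ pointwise. Also, $G$ preserves the two types of vertices, so it moves each vertex an even distance. Identify $\ell$ with $\mathbb{R}$ so that the vertices are the integers, $g(t)=t+k$, and $[0,k]\subset\gamma\ell$. Then $\gamma^{-1}$ maps $[0,k]$ into $\ell$ by $t\mapsto s+t$ or by $t\mapsto s-t$, where $s$ is even. Replacing $\gamma$ by $\gamma g^n$ changes $s$ by $-nk$ and does not change $\gamma\ell$.

First, suppose that $\gamma^{-1}(t)=s+t$, with $0\le s<k$. If $s=0$ then $\gamma=1$, which is impossible. Otherwise put $r=k-s$, $u=\gamma^{-1}$ and $v=\gamma g$. Then $r$ and $s$ are positive and even, and
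\[
u(t)=t+s \ \text{ on } [0,r],\qquad v(t)=t+r \ \text{ on } [0,s].
\]
We show by induction on $r+s$ that any two elements with this property commute. If $r=s$, then $u^{-1}v$ fixes $[0,r]$, so $u=v$. If $r>s$, then $u$ and $u^{-1}v$ have the same property with $r-s$ in place of $r$. The case $r<s$ is symmetric. Therefore $\gamma$ commutes with $g=uv$, which contradicts $\gamma\ell\neq\ell$.

So we may assume that $\gamma^{-1}(t)=s-t$, with $0<s\le k$. The element $y=\gamma^{-1}$ reverses $[0,s]$. Its square fixes this segment, so $y$ has order $2$. Finally, $x=gy$ fixes the vertex $(k+s)/2$, and $g=xy$.
\end{proof}

\section{Free Products and Amalgams \label{sec:free}}
In this section we apply Lemma \ref{lemma:max} to Bass--Serre trees. In the absence of torsion, the lemmas above are already enough.

\begin{proof}[Proof of Theorem \ref{thm:amalgam}]
The group $G$ has no proper invariant subtree in its Bass--Serre tree $T$. Moreover $T$ is not a line, since otherwise $C$ would be both normal and malnormal in $A$, and $A$ would have order $2$.

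If the meridians are hyperbolic, their axes therefore form a non-constant system. Lemmas \ref{lemma:max}(2) and \ref{lemma:overlap} then produce an element of order $2$, which is a contradiction. So the meridians are elliptic. If they fix no edges, then each fixes exactly one vertex, and these vertices contradict Lemma \ref{lemma:max}(1). Hence each meridian fixes an edge.
\end{proof}

Now fix an epimorphism $\rho:\pi K\to G=A*B$, where $A$ and $B$ are non-trivial. Let $T$ be the Bass--Serre tree, and let $g$ be the image of a meridian. Since $g$ normally generates $G$, it has non-trivial image under the projections to both $A$ and $B$. In particular $g$ is hyperbolic. Let $\ell$ be its axis and $k$ its translation length.

\begin{definition}
A \emph{frame} is a pair $(x,y)$ of non-trivial elliptic elements of $G$ such that $y^2=1$ and $g\in\langle x,y\rangle$. Its \emph{size} is the distance between the vertex fixed by $x$ and the vertex fixed by $y$.
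\end{definition}

\begin{lemma}
\label{lemma:frame}
Frames exist, and every frame has odd size.
\end{lemma}
\begin{proof}
The abelianization of $G$ is cyclic, so $G\not\cong\Z/2*\Z/2$ and $T$ is not a line. The axes of the meridians thus form a non-constant system, and Lemmas \ref{lemma:max}(2) and \ref{lemma:overlap} give a frame. If a frame had even size, then $x$ and $y$ would be conjugate into the same factor, and $g$ would have trivial image in the other.
\end{proof}

Choose a frame $(x,y)$ of least size $d$, and name the factors so that $x$ is conjugate into $A$. Let $\sigma$ be the segment from the vertex fixed by $x$ to the vertex fixed by $y$, and put
\[
H=\langle x,y\rangle,\qquad \tau=\bigcup_{h\in H}h\sigma.
\]
There is an equivariant map from the Bass--Serre tree of $\langle x\rangle*\langle y\rangle$ onto $\tau$ which takes the base edge to $\sigma$. Edge stabilizers in $T$ are trivial, so this map is locally injective, and hence is an embedding. Therefore $H=\langle x\rangle*\langle y\rangle$, the axis $\ell$ lies in $\tau$, and $2d$ divides $k$.

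The following lemma is the main step. Its proof is a variant of the periodicity argument of Fine and Wilf \cite{FW}.

\begin{lemma}
\label{lemma:block}
If $\gamma\in G$ and $\gamma\tau\cap\ell$ contains a segment of length $k$, then $\gamma\in H$.
\end{lemma}
\begin{proof}
Identify the edges of $T$ with the elements of $G$. Given a parametrized geodesic whose edge $[i,i+1]$ is $h_i$, label its vertex $i$ by $s_i=h_{i-1}^{-1}h_i\in A\cup B$. The action of $G$ preserves these labels, and reversing the geodesic inverts them.

Let $e$ and $e'$ be the first and last edges of $\sigma$, and put $c=e^{-1}xe\in A$ and $b=e'^{-1}ye'\in B$. A geodesic in $\tau$ runs forward and backward in turn along $H$-translates of $\sigma$. If we parametrize it so that the $H$-translates of the vertex fixed by $x$ occur at the multiples of $2d$, then
\begin{equation}
\label{eq:labels}
s_i\in\langle c\rangle \ \text{ if } i\equiv0 \pmod{2d},\qquad s_i=f(i)\ \text{ otherwise.}
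\end{equation}
Here $f$ is a function on the non-zero residues modulo $2d$ which does not depend on the geodesic. It satisfies $f(-i)=f(i)^{-1}$ and $f(d)=b$.

Parametrize $\ell$ in this way, and from now on let $h_i$ and $s_i$ denote the edges and labels of $\ell$. Let $I\subset\gamma\tau\cap\ell$ be a segment of length $k$ with integer endpoints. Since $\gamma^{-1}I\subset\tau$, the $\gamma H$-translates of the vertex fixed by $x$ occur on $I$ at the integers congruent to some $\delta$ modulo $2d$. The labels in the interior of $I$ then also satisfy \eqref{eq:labels} with $i-\delta$ in place of $i$ in the congruence and in $f$. Note that $\delta$ is even, because $G$ preserves the types of vertices.

Suppose first that $\delta\equiv0\pmod{2d}$. As $k\geq 2d$, the segment $I$ contains some $[jd,(j+1)d]$, and this equals both $h\sigma$ and $\gamma h'\sigma$ for some $h,h'\in H$. The ends of $\sigma$ have different types, so $h^{-1}\gamma h'$ fixes $\sigma$ pointwise. Thus $\gamma\in H$.

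Now suppose that $\delta\not\equiv0\pmod{2d}$. We will find a smaller frame. Write $\gcd(2d,\delta)=2m$, so that $m$ is a proper divisor of $d$. The interior vertices of $I$ represent all residues modulo $2d$ with at most one exception. Comparing the two descriptions of the labels, we obtain the following relations, one for each residue $i$, of which at most one fails:
\[
f(\delta)\in\langle c\rangle\quad(i=\delta),\qquad
f(-\delta)\in\langle c\rangle\quad(i=0),\qquad
f(i)=f(i-\delta)\quad(i\neq0,\delta).
\]

The orbits of translation by $\delta$ on $\Z/2d$ are the classes modulo $2m$. On a non-zero class the relations form a cycle of equalities. A cycle stays connected when one link is removed, so $f$ is constant on this class. On the zero class the relations form a chain of equalities between $f(\delta),f(2\delta),\dots,f(-\delta)$, and place both ends of the chain in $\langle c\rangle$. Even with one relation removed, every term lies in $\langle c\rangle$.

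Consequently $s_i\in\langle c\rangle$ whenever $2m$ divides $i$, and the other labels of $\ell$ depend only on $i$ modulo $2m$. Since $d$ is odd, $d\equiv m\pmod{2m}$, and so $s_m=b$. Putting $V=s_1\cdots s_{m-1}$, we see that for every $j$,
\[
s_{2mj+1}\cdots s_{2mj+2m}\in VbV^{-1}\langle c\rangle.
\]
But $g=h_kh_0^{-1}=h_0(s_1\cdots s_k)h_0^{-1}$ and $2m$ divides $k$. Hence $g$ lies in the subgroup generated by $h_0ch_0^{-1}$ and the involution $h_0VbV^{-1}h_0^{-1}=h_{m-1}bh_{m-1}^{-1}$. These fix the vertices $0$ and $m$ respectively, so they form a frame of size $m<d$. This is a contradiction.
\end{proof}

We can now apply the maximum principle a second time, using translates of $\tau$ in place of axes.

\begin{proof}[Proof of Theorem \ref{thm:free}]
For odd $q$, the group $\langle u,v\mid u^2=v^q\rangle$ of the alternating knot $T(2,q)$ maps onto $\Z/2*\Z/q$.

Conversely, take $\rho$, $H$ and $\tau$ as above. An element which commutes with $g$ preserves $\ell$, so it lies in $H$ by Lemma \ref{lemma:block}. We may therefore define a system of subtrees by setting $T_w=\gamma\tau$ whenever $\rho(w)=\gamma g\gamma^{-1}$, and then $\ell_w\subset T_w$. If this system were not constant, Lemma \ref{lemma:max}(2) would give a translate $\gamma\tau\neq\tau$ which contains a segment of $\ell$ of length $k$, contradicting Lemma \ref{lemma:block}.

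Hence $\gamma\tau=\tau$ for all $\gamma\in G$, and Lemma \ref{lemma:block} gives $G=H=\langle x\rangle*\langle y\rangle$. The stabilizers of the ends of $\sigma$ are then $\langle x\rangle$ and $\langle y\rangle$, so $A$ is cyclic and $B$ has order $2$. The abelianization $A\times B$ is cyclic, which forces $A$ to have finite odd order.
\end{proof}

For Corollary \ref{cor:cable} we use the following theorem of Greene.

\begin{theorem}\cite[Theorem 1.5]{Gr}
\label{thm:greene}
If a surgery on a knot in $S^3$ is a non-trivial connected sum of lens spaces, then the knot is $T(p,q)$, or is the $q$-strand cable $C_{q,p}(T(r,s))$ with $p=qrs\pm1$. The slope is $pq$, and there are two summands, whose fundamental groups have orders $|p|$ and $|q|$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:cable}]
The group of $T(p,q)$ maps onto $\Z/p*\Z/q$, so (1) follows from Theorem \ref{thm:free}.

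For (2), let $M$ be a reducible surgery on $J$. As $J$ is non-trivial, $M$ is not $S^1\times S^2$ \cite{Ga}. So $M=M_1\#M_2$ where neither summand is $S^3$, and by the Poincar\'e conjecture neither is simply connected. The group $\pi_1M_1*\pi_1M_2$ is a quotient of $\pi J$. By Theorem \ref{thm:free}, both factors are finite cyclic and one has order $2$. By geometrization, $M_1$ and $M_2$ are lens spaces, and Theorem \ref{thm:greene} applies. In the case of a cable we have $|p|>2$, so $q=2$.
\end{proof}

\section{Surfaces \label{sec:surface}}
In this section $J$ is a non-trivial knot covered by $K$. An action of $\pi J$ on a tree is then an action of $\pi K$. For a suitable orientation of $J$, the meridians of $K$ map onto the meridians of $J$, so Lemma \ref{lemma:max} applies to the latter.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
(1) A closed incompressible surface $F$ divides $E(J)$ into a piece $M$ containing $\partial E(J)$ and a piece $N$ with $\partial N=F$. Thus $\pi J=\pi_1M*_{\pi_1F}\pi_1N$. The injection $\pi_1F\to\pi_1N$ is not onto, since $H_1(F)\to H_1(N)$ has a kernel. So the vertex $v$ of the Bass--Serre tree with stabilizer $\pi_1M$ is not fixed by $\pi J$.

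Let $\mu\in\pi_1M$ be a meridian. If $v$ were its only fixed vertex, the fixed vertices of the meridians would form a non-constant system, contradicting Lemma \ref{lemma:max}(1). Therefore $\mu$ fixes an edge at $v$. That is, $\mu$ is freely homotopic into $F$ within $M$.

(2) Suppose that every compressing disk for $F$ meets $J$ at least three times. Since $J$ is non-trivial, it is essential on $F$, and so $F'=F\cap E(J)$ is incompressible. Let $\widetilde E$ be the universal cover of $E(J)$. Call the components of the preimage of $F'$ \emph{walls}, and let $T$ be the tree dual to the walls. A vertex of $T$ is the universal cover $\widetilde V$ of one of the two pieces $V$ into which $F'$ cuts $E(J)$.

We identify $V$ with a side of $F$ in $S^3$, so that $J$ becomes the core of the annulus $V\cap\partial E(J)$. Call the lifts of this annulus \emph{strips}. Then $\partial\widetilde V$ is a union of walls and strips.

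We claim that the two edges of a strip lie on different walls, and that no two strips in $\partial\widetilde V$ join the same pair of walls. Otherwise there is a loop in $\partial\widetilde V$ which crosses one or two strips, once each, and avoids the rest. This loop is essential in $\partial\widetilde V$, since it crosses a properly embedded line exactly once. It projects to a loop which is essential in $F$, is null-homotopic in $V$, and meets $J$ at most twice. The loop theorem, in the form where the boundary of the disk is obtained from the given loop by cutting and pasting with no arc used twice \cite[Chapter 4]{H}, gives a compressing disk meeting $J$ at most twice. This proves the claim.

Each plane of $\partial\widetilde E$ is a bi-infinite sequence of strips, and so determines a path in $T$. By the first part of the claim, this path is a line. It is the axis of the meridian preserving the plane, and the translation length is $2$. There is more than one plane because $J$ is non-trivial. Either all of the axes coincide or Lemma \ref{lemma:max}(2) applies, and in both cases two different planes give lines with two consecutive edges in common. This contradicts the second part of the claim.

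(3) Let $F$ be such a surface. It is not closed, by (1) and the fact that a cocompact Fuchsian group contains no parabolic element. Suppose that its boundary slope is not meridional, and let $k\geq1$ be the geometric intersection number of $\partial F$ with a meridian.

The preimage of $F$ in $\mathbb{H}^3$ is a locally finite family of disjoint planes. Let $T$ be its dual tree. The planes through the ideal fixed point of a meridian form a line in $T$, which that meridian translates by $k$. As in (2), Lemma \ref{lemma:max}(2) shows that two different parabolic points lie on $k$ common planes. Each of these planes contains the geodesic joining the two points, so $k=1$. Thus $\partial F$ is a single curve of integral slope, and $F$ is a spanning surface.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
A knot covers each of its summands, so we may assume that $J$ is prime. Let $F$ be an incompressible torus in $E(J)$, and let $M$ be the side containing $\partial E(J)$. By the proof of Theorem \ref{thm:surface}(1), a meridian is homotopic in $M$ to a curve on $F$. This curve generates $H_1(E(J))$, so it is primitive on $F$ and may be taken to be simple. By the annulus theorem \cite{CF}, the two curves cobound an embedded annulus in $M$.

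The solid torus bounded by $F$ therefore has a meridian disk which meets $J$ once. Since $J$ is prime, $F$ is boundary parallel. By Thurston's theorem $J$ is hyperbolic or a torus knot, and Corollary \ref{cor:cable}(1) completes the proof of the first statement. The second follows because connected sums of the knots $T(2,q)$ are alternating.
\end{proof}

\section{Examples \label{sec:example}}
Our results rule out epimorphisms from all alternating knot groups at once, whatever the image of the meridian.

\begin{example}
The knots $8_{19}=T(3,4)$ and $10_{124}=T(3,5)$ are atoroidal, and their branched double covers have finite fundamental group. So neither of the obstructions from \cite{BBRW} described in the introduction applies to them. By Corollary \ref{cor:cable}(1), their groups are not quotients of any alternating knot group. The same is then true for every knot whose group maps onto one of them.
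\end{example}

\begin{example}
Let $J$ be a Whitehead double of a hyperbolic knot, with any number of twists. The companion torus divides $E(J)$ into two hyperbolic pieces, so its group $C$ is malnormal on both sides. The winding number is zero, so $C$ lies in the commutator subgroup of $\pi J$ and contains no normal generator. By Theorem \ref{thm:amalgam}, $\pi J$ is not a quotient of an alternating knot group.
\end{example}

\begin{example}
Let $M$ be any surgery on an alternating knot, and let $M\to N$ be a map to a closed orientable $3$-manifold which is onto on fundamental groups, such as a map of degree one. By Theorem \ref{thm:free} and geometrization, either $N$ is prime, or it is the connected sum of $\mathbb{RP}^3$ and a lens space whose fundamental group has odd order.
\end{example}

By Corollary \ref{cor:hyp}, the remaining case of Question \ref{q:main} is that of a hyperbolic knot satisfying the conclusions of Theorem \ref{thm:surface}. For instance, we do not know whether $8_{20}$ is covered by an alternating knot.

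\end{document}
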